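\documentclass{article}

\usepackage[english]{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[normalem]{ulem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\curl}{curl}

\title{A Lyapunov functional for the instability of boundary layers\\
with the Navier boundary condition}
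\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Quarisa and Rodrigo proved that a boundary layer whose profile is linearly unstable for the Euler equation is unstable in $L^\infty$ for the Navier--Stokes equations with the boundary condition $\partial_yu=\nu^{-\gamma}u$. Their instability has order $\nu^{\vartheta}$, where $\vartheta=0$ for $\gamma\le1/2$ and $0<\vartheta\le1/4$ for $\gamma>1/2$. We give a short proof of this theorem which uses no asymptotic expansion and no boundary layer corrector. It rests on one differential inequality, for a functional made of a quadratic form of finite rank, the energy, and the enstrophy away from the wall. For $\gamma>1/2$ the same argument improves the order of the instability to $1/|\log\nu|$, without any forcing.
\end{abstract}

\noindent\textbf{Keywords:} Boundary layers $\cdot$ Inviscid limit $\cdot$ Navier friction boundary condition $\cdot$ Nonlinear instability $\cdot$ Lyapunov functional.

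\section{Introduction}

Near a wall, a fluid of small viscosity $\nu$ is expected to differ from an ideal fluid only in a layer of thickness $\sqrt\nu$. Whether this description survives small perturbations depends on the velocity profile in the layer and on the boundary condition. We study the question in $\D\times\R_+$, where $\D=\R$ or $\D=\T=\R/2\pi\mathbb{Z}$, for the \emph{Navier--Stokes equations} with a \emph{Navier boundary condition} of slip length $\nu^\gamma$, $\gamma\in\R$:
\begin{equation}\label{eq:ns}
\begin{cases}
\partial_t\bu^\nu+\bu^\nu\cdot\nabla\bu^\nu+\nabla p^\nu=\nu\Delta\bu^\nu;\\
\nabla\cdot\bu^\nu=0;\\
\partial_yu^\nu=\nu^{-\gamma}u^\nu,\quad v^\nu=0&\text{at }y=0.
\end{cases}
\end{equation}
Here $\bu^\nu=(u^\nu,v^\nu)$. The no-slip condition corresponds to $\gamma=+\infty$.

The simplest boundary layers are shear flows. Given a profile $U_s$, let $u_s^\nu(t,Y)$ be the bounded solution of
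\begin{equation}\label{eq:shear}
\partial_tu_s^\nu=\partial_{YY}u_s^\nu,\qquad
\partial_Yu_s^\nu(t,0)=\nu^{1/2-\gamma}u_s^\nu(t,0),\qquad
u_s^\nu(0,Y)=U_s(Y).
\end{equation}
Then $\bu_s^\nu(t,x,y):=(u_s^\nu(t,y/\sqrt\nu),0)$ solves \eqref{eq:ns}. Throughout the paper we assume that
\begin{equation}\label{eq:hyp}
U_s\in C_b^\infty(\R_+),\qquad \lim_{Y\to+\infty}U_s(Y)\text{ exists},\qquad U_s^{(j)}(0)=0\quad\forall j\ge0,
\end{equation}
and that $U_s$ is linearly unstable for the Euler equation (Definition \ref{def:unstable}). Examples are given in \cite[Section 3]{QR}.

For the no-slip condition, Grenier \cite{grenier} showed that perturbations of size $\nu^N$ of an unstable shear layer can reach the size $\nu^{1/4}$ in a vanishing time. For $\gamma=1/2$, Paddick \cite{paddick} showed that they can reach size one. Neither result requires the profile to be flat at the wall. Quarisa and Rodrigo then treated every exponent.

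\begin{theorem}[{\cite[Theorem 4.1]{QR}}]\label{thm:QR}
Let $\gamma\in\R$ and let $U_s$ be as above. Assume also that $U_s^{(j)}\in L^1(\R_+)$ for all $j\ge1$ if $\gamma>1/2$, and for all $j\ge0$ if $\gamma<1/2$. Set
\[
\vartheta:=\begin{cases}
0&\gamma\le\frac12;\\
\gamma-\frac12&\frac12<\gamma<\frac34;\\
\frac14&\gamma\ge\frac34.
\end{cases}
\]
For every integer $N\ge1$ there are solutions $\bu^\nu$ of \eqref{eq:ns}, constants $C,\delta>0$ and positive times $T^\nu\to0$ such that
\[
\|(\bu^\nu-\bu_s^\nu)(0)\|_{L^\infty}\le C\nu^N,\qquad
\|(\bu^\nu-\bu_s^\nu)(T^\nu)\|_{L^\infty}\ge\delta\nu^\vartheta,
\]
and $\|(\bu^\nu-\bu_s^\nu)(T^\nu)\|_{\dot H^s}\to+\infty$ as $\nu\to0$ for all $s>2\vartheta+1$.
\end{theorem}

All three works follow Grenier's scheme. Starting from the most unstable Euler mode, one builds an approximate solution of arbitrarily high order, with a boundary corrector at each order, and compares it with an exact solution. This needs high-order estimates for the linearized Euler and heat equations, and in \cite{QR} the correctors depend on the range of $\gamma$. The comparison stops working when the gradient of the correctors becomes large, which is the origin of the factor $\nu^\vartheta$. An instability of order one was later obtained by Grenier and Nguyen \cite{GN} for the no-slip condition, and by Quarisa and Rodrigo \cite{QR2} for $\gamma>1/2$. These two results allow a small forcing term, and they assume a simple eigenvalue and analyticity conditions on the profile. They therefore do not contain Theorem \ref{thm:QR}.

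We prove Theorem \ref{thm:QR} by showing directly that a certain functional of the perturbation grows exponentially. The functional involves the solution near the wall only through its energy, so the viscous sublayer never has to be described. Any unstable mode can be used, and the functional is the same for all $\gamma$. Our main result, Theorem \ref{thm:main}, is also stronger than Theorem \ref{thm:QR}: the integrability assumptions are removed, $\nu^\vartheta$ is replaced by $1/|\log\nu|$ when $\gamma>1/2$, and the $\dot H^s$ norms diverge for all $s>1$.

Several of the ingredients are known. The isotropic rescaling is that of \cite{grenier}. Proving instability with an indefinite functional is Chetaev's method \cite{chetaev}, and the quadratic form attached to a hyperbolic operator is classical \cite{DK}. Vorticity bounds were used to pass from linear to nonlinear instability of ideal flows by Bardos, Guo and Strauss \cite{BGS} and by Lin \cite{lin}. Constantin and Vicol \cite{CV} studied the inviscid limit using only interior test fields and interior vorticity bounds. An enstrophy cutoff which recedes at a speed set by the $L^\infty$ norm of the velocity appears in Tao \cite{tao}. The maximum principle for the vorticity under the Navier condition is used in \cite{CMR}. Our contribution is to combine these ideas into an inequality which is uniform in the viscosity and in the slip length.

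\medskip
\noindent\textbf{\uline{Organization of the paper.}} Section \ref{sec:heat} contains the one fact we need about the heat equation. In Section \ref{sec:linear} we associate a quadratic form with an unstable profile. In Section \ref{sec:main} we state and prove the main result.

\section{The heat equation with a Robin boundary condition}\label{sec:heat}

The shear flow stays close to its initial profile for short times, whatever the coefficient in the boundary condition.

\begin{lemma}\label{lem:heat}
Let $U$ satisfy \eqref{eq:hyp}, let $\alpha\ge0$ and $0<r\le1$, and let $v(\tau,y)$ be the bounded solution of
\begin{equation}\label{eq:heat}
\partial_\tau v=\partial_{yy}v,\qquad \partial_yv(\tau,0)=\alpha v(\tau,0),\qquad v(0,y)=U(ry).
\end{equation}
Then $v$ is smooth with bounded derivatives, $\|\partial_{yy}v(\tau)\|_\infty\le\|U''\|_\infty$ for all $\tau\ge0$, and
\[
\|v(\tau)-U\|_{W^{1,\infty}}\to0\qquad\text{as }(\tau,r)\to(0,1),\text{ uniformly in }\alpha.
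\]
\end{lemma}

\begin{proof}
Write $v_0=U(r\,\cdot)$, and let $g$ be the bounded solution of the same problem with initial datum $v_0''$. Since $v_0$ satisfies the boundary condition, $v_0+\int_0^\tau g$ solves \eqref{eq:heat}. Hence $\partial_{yy}v=\partial_\tau v=g$. All the derivatives of $v_0$ vanish at $y=0$, so this argument can be repeated, which gives the regularity. As $\alpha\ge0$, the maximum principle gives $\|g(\tau)\|_\infty\le\|v_0''\|_\infty\le\|U''\|_\infty$. Therefore
\[
\|v(\tau)-U\|_\infty\le\tau\|U''\|_\infty+\|U(r\,\cdot)-U\|_\infty .
\]
The right-hand side tends to zero, because $U$ is continuous and has a limit at infinity. The first derivative is handled by Landau's inequality $\|f'\|_\infty^2\le4\|f\|_\infty\|f''\|_\infty$, with $f=v(\tau)-U$.
\end{proof}

\section{A quadratic form for linearly unstable shear flows}\label{sec:linear}

We use the same notion of instability as \cite{QR}.

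\begin{deff}\label{def:unstable}
The profile $U_s$ is \emph{linearly unstable for the Euler equation} if, for some $k\in\R$ and $c\in\mathbb{C}$ with $\operatorname{Im}c>0$, there is a nonzero solution of the Rayleigh equation
\[
(U_s-c)(\phi''-k^2\phi)=U_s''\phi,\qquad\phi(0)=\lim_{y\to+\infty}\phi(y)=0.
\]
\end{deff}

The case $k=0$ cannot occur, since $\phi$ would be a multiple of the unbounded function $(U_s-c)\int_0^y(U_s-c)^{-2}$. We thus take $k>0$, and normalize the wavenumber to one by setting
\[
U(y):=U_s(y/k),\qquad\Phi(y):=\phi(y/k),\qquad\text{so that}\qquad(U-c)(\Phi''-\Phi)=U''\Phi .
\]
By \eqref{eq:hyp}, $U'$ and $U''$ tend to zero at infinity. Hence $(|\Phi|^2)''\ge|\Phi|^2$ for large $y$. It follows that $\Phi$ decays exponentially, and then that $\Phi\in H^2\cap H^1_0(\R_+)$.

Let $\Omega=\T\times(0,\infty)$. We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and the scalar product of $L^2(\Omega)$, and we set $\e_1=(1,0)$, $\nabla^\perp=(-\partial_y,\partial_x)$ and $\curl\w=\partial_xw_2-\partial_yw_1$. Let $H$ be the space of real divergence-free fields in $L^2(\Omega)$ which are tangent to the boundary, and let $\mathbb{P}$ be the orthogonal projection onto $H$. The space $\mathcal V$ of smooth divergence-free fields with compact support in $\Omega$ is dense in $H$.

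For an integer $K\ge1$, let $\Pi$ be the projection onto the Fourier modes $e^{ijx}$ with $|j|\le K$, and let $H_K=\Pi H$. Since $\Pi\mathcal V\subset\mathcal V$, the space $\mathcal V\cap H_K$ is dense in $H_K$. The linearized Euler operator is
\[
L=A+B,\qquad A\w=-\mathbb{P}(U\partial_x\w),\qquad B\w=-\mathbb{P}(U'w_2\,\e_1).
\]
Both $A$ and $B$ commute with $\Pi$. We complexify $H_K$ when speaking of spectra.

\begin{lemma}\label{lem:spectrum}
On each $H_K$, the operator $A$ is bounded and skew-adjoint, and $B$ is compact. There is $\kappa>0$ such that, for every $K\ge1$, the spectrum of $L|_{H_K}$ avoids the line $\operatorname{Re}z=\kappa$ and contains a point to its right.
\end{lemma}

\begin{proof}
The claim on $A$ follows by integrating by parts in $x$. For $\w\in H_K$, incompressibility gives $\|\nabla w_2\|=\|\partial_x\w\|\le K\|\w\|$. Since $U'\to0$ at infinity, $B$ is compact by Rellich's theorem.

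For $\operatorname{Re}z>0$ we have $z-L=(z-A)\big(I-(z-A)^{-1}B\big)$, and this operator is invertible for large $z$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, it is invertible outside a discrete subset of the half-plane. The union of these subsets over all $K$ is countable, so some $\kappa\in(0,\operatorname{Im}c)$ is not the real part of any of its points. Finally, the Rayleigh equation says that $\nabla^\perp(e^{ix}\Phi)$ is an eigenvector of $L$ with eigenvalue $-ic$, whose real part is $\operatorname{Im}c>\kappa$.
\end{proof}

We fix this $\kappa$ from now on. The quantity $\ip{B\w}{\w}=-\int U'w_1w_2$ is the rate at which a perturbation draws energy from the shear. The next result gives a form whose growth makes up for this term on the low modes.

\begin{prop}\label{prop:Q}
For every $K\ge1$ there are a symmetric operator $Q$ on $H$, of finite rank and with range in $\mathcal V\cap H_K$, and a field $\boldsymbol\varphi\in\mathcal V$, such that
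\begin{align}
\ip{(L-\kappa)\w}{Q\w}&\ge\ip{B\w}{\w}-\frac\kappa8\|\w\|^2\qquad\forall\,\w\in H_K;\label{eq:Q1}\\
\ip{Q\boldsymbol\varphi}{\boldsymbol\varphi}&>\|\boldsymbol\varphi\|^2+\|\curl\boldsymbol\varphi\|^2.\label{eq:Q2}
\end{align}
\end{prop}

\begin{proof}
We work in $H_K$. Set $M=L-\kappa$, and let $P_+$ and $P_-$ be the Riesz projections of $M$ for the right and the left half-plane. They are real operators. By Lemma \ref{lem:spectrum}, $P_++P_-=I$, $P_+\ne0$, and the norms of $e^{-tM}P_+$ and $e^{tM}P_-$ decay exponentially as $t\to+\infty$. Define a symmetric operator $Q_0$ by
\[
\ip{Q_0\w}{\w}=\int_0^\infty\|Be^{-tM}P_+\w\|^2\dd t-\int_0^\infty\|Be^{tM}P_-\w\|^2\dd t .
\]
It is compact, being a norm-convergent integral of compact operators. Replacing $\w$ by $e^{\tau M}\w$ and differentiating at $\tau=0$, we find
\[
2\ip{M\w}{Q_0\w}=\|BP_+\w\|^2+\|BP_-\w\|^2\ge\frac12\|B\w\|^2.
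\]

Moreover, $\ip{Q_0\w}{\w}>0$ for every nonzero $\w$ in the range of $P_+$. Otherwise $\f(t)=e^{-tM}\w$ would satisfy $B\f=0$, hence $\f'=(\kappa-A)\f$ and $\|\f(t)\|=e^{\kappa t}\|\w\|$, whereas $\f$ decays. By density, there is $\boldsymbol\varphi\in\mathcal V\cap H_K$ with $\ip{Q_0\boldsymbol\varphi}{\boldsymbol\varphi}>0$.

Choose $\Lambda\ge16/\kappa$ so large that $\Lambda Q_0$ satisfies \eqref{eq:Q2}. Then
\[
\ip{M\w}{\Lambda Q_0\w}\ge\frac\Lambda4\|B\w\|^2\ge\ip{B\w}{\w}-\frac\kappa{16}\|\w\|^2.
\]
Let $E_n$ be the orthogonal projections onto an increasing sequence of finite-dimensional subspaces of $\mathcal V\cap H_K$ whose union is dense in $H_K$. Since $Q_0$ is compact, $E_nQ_0E_n\to Q_0$ in norm. As $M$ is bounded, $Q=\Lambda E_nQ_0E_n\Pi$ has the required properties for large $n$.
\end{proof}

\section{Nonlinear instability with a viscosity-dependent Navier boundary condition}\label{sec:main}

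On an open set $S$, we denote by $\|f\|_{\dot H^s(S)}$ the $L^2(S)$ norm of $\nabla^sf$ if $s$ is an integer, and the Gagliardo seminorm of order $s-\lfloor s\rfloor$ of $\nabla^{\lfloor s\rfloor}f$ otherwise. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma\in\R$, let $\D=\R$ or $\D=\T$, and let $U_s$ be a linearly unstable profile satisfying \eqref{eq:hyp}. For every integer $N\ge1$ there are $C,\delta,\nu_0>0$ with the following property. For each $\nu\in(0,\nu_0)$ there exist a solution $\bu^\nu$ of \eqref{eq:ns} and a time $0<T^\nu\le C\sqrt\nu\,|\log\nu|$ such that $\bu^\nu-\bu^\nu_s$ has finite energy, is smooth and compactly supported at $t=0$, and satisfies
\begin{align}
\|(\bu^\nu-\bu_s^\nu)(0)\|_{W^{N,\infty}}&\le\nu^N;\label{eq:main0}\\
\|(\bu^\nu-\bu_s^\nu)(T^\nu)\|_{L^\infty}&\ge
\begin{cases}\delta&\text{if }\gamma\le1/2;\\ \delta/|\log\nu|&\text{if }\gamma>1/2.\end{cases}\label{eq:main1}
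\end{align}
Furthermore, for every $s>1$,
\begin{equation}\label{eq:main2}
\|(\bu^\nu-\bu_s^\nu)(T^\nu)\|_{\dot H^s}\to+\infty\qquad\text{as }\nu\to0,
\end{equation}
and this remains true if the seminorm is computed on a suitable square of side $O(\sqrt\nu)$.
\end{theorem}

Since $\vartheta>0$ when $\gamma>1/2$, this implies Theorem \ref{thm:QR} in both domains. The restriction $\nu<\nu_0$ is harmless: for $\nu\ge\nu_0$, the two $L^\infty$ bounds of Theorem \ref{thm:QR} hold, with a smaller $\delta$, for any smooth perturbation of size $\nu^N$ and a short enough time.

\subsection{General strategy}

Let $m=\lceil k/\sqrt\nu\,\rceil$, and take $(mt,mx,my)$ as new variables, still denoted by $(t,x,y)$. Since $m$ is an integer, a function which is $2\pi$-periodic in the new variable $x$ is also $2\pi$-periodic in the old one. Set
\[
\eps=m\nu,\qquad\alpha=\frac{\nu^{-\gamma}}m,\qquad r=\frac k{m\sqrt\nu}.
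\]
Then $r\le1$, and as $\nu\to0$ we have $r\to1$ and $\eps\sim k\sqrt\nu$. The shear flow becomes $V\e_1$, where $V(t,y)=v(\eps t,y)$ and $v$ solves \eqref{eq:heat}. Primes will denote derivatives in $y$. The perturbation $\w=(w_1,w_2):=\bu^\nu-V\e_1$ solves
\begin{equation}\label{eq:w}
\begin{cases}
\partial_t\w+V\partial_x\w+V'w_2\,\e_1+\w\cdot\nabla\w+\nabla p=\eps\Delta\w;\\
\nabla\cdot\w=0;\\
\partial_yw_1=\alpha w_1,\quad w_2=0&\text{at }y=0,
\end{cases}
\end{equation}
and its vorticity $\omega=\curl\w$ solves
\begin{equation}\label{eq:omega}
\partial_t\omega+(V\e_1+\w)\cdot\nabla\omega-\eps\Delta\omega=V''w_2 .
\end{equation}

We take for granted the standard well-posedness theory in two dimensions at fixed viscosity (see \cite{temam}, and \cite{CMR,kelliher,paddick} for the Navier condition). In $\Omega$ or in the half-plane, a smooth, compactly supported, divergence-free datum gives a unique global solution of \eqref{eq:w} with $\w\in C_tH^2$ and $\partial_t\w,\nabla p\in C_tL^2$. For $t>0$, it is smooth in time with values in every Sobolev space.

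We first work in $\Omega$, and show that the functional
\[
G=\ip{Q\w}{\w}-\|\w\|^2-\mu\|\chi\omega\|^2
\]
grows exponentially as long as $\w$ is small. Here $\chi$ is a cutoff which vanishes near the wall, and $\mu$ is a small constant. The obstacle to the growth of $G$ is the energy production $-\int U'w_1w_2$, which we split into three parts.
\begin{itemize}
\item The low modes are compensated by $Q$, thanks to Proposition \ref{prop:Q}.
\item The high modes near the wall contribute little, because $U'(0)=0$.
\item The high modes away from the wall are small compared with $\|\chi\omega\|+\|\w\|$.
\end{itemize}
The cutoff recedes from the wall fast enough that no vorticity can be carried into its support. We pass to the half-plane in Section \ref{sec:plane}.

\subsection{Energy estimates}

Fix $h>0$ such that $|U'|\le\kappa/4$ on $[0,3h]$. Fix also a smooth nondecreasing function $\chi_0$, equal to $0$ on $(-\infty,h]$ and to $1$ on $[2h,\infty)$. Given a solution $\w$ of \eqref{eq:w} in $\Omega$, define
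\[
\ell(t):=\int_0^t\|\w(\tau)\|_\infty\dd\tau,\qquad\chi(t,y):=\chi_0(y-\ell(t)).
\]

\begin{lemma}\label{lem:energy}
There are $\mu\in(0,1]$ and $K\ge1$, independent of $\nu$, $\gamma$ and $\w$, such that $F:=\|\w\|^2+\mu\|\chi\omega\|^2$ satisfies
\begin{equation}\label{eq:F}
\frac{\mathrm dF}{\mathrm dt}\le2\kappa F+2\ip{B\Pi\w}{\Pi\w}-\Big(\frac{3\kappa}2-\|V'-U'\|_\infty\Big)\|\w\|^2
\end{equation}
as long as $\ell(t)\le h$.
\end{lemma}

\begin{proof}
In this proof, $C_0$ is a large constant which depends only on $U$, $\kappa$ and $\chi_0$. The energy identity for \eqref{eq:w} is
\[
\ddt\|\w\|^2+2\eps\|\nabla\w\|^2+2\eps\alpha\int_{y=0}w_1^2=-2\int V'w_1w_2 .
\]
Write $\w^\sharp=\w-\Pi\w$. Since $\alpha\ge0$ and $B$ commutes with $\Pi$,
\begin{equation}\label{eq:e1}
\ddt\|\w\|^2+2\eps\|\nabla\w\|^2\le2\ip{B\Pi\w}{\Pi\w}+2\ip{B\w^\sharp}{\w^\sharp}+\|V'-U'\|_\infty\|\w\|^2 .
\end{equation}

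Consider the high modes. The field $\chi\w$ vanishes at the wall, so
\[
K^2\|\chi\w^\sharp\|^2\le\|\nabla(\chi\w)\|^2=\|\curl(\chi\w)\|^2+\|\nabla\cdot(\chi\w)\|^2\le2\|\chi\omega\|^2+2\|\chi'\w\|^2 .
\]
As $\ell\le h$, we have $\chi=1$ for $y\ge3h$, and hence $|U'|\le\kappa/4+\|U'\|_\infty\chi^2$ everywhere. Therefore
\begin{equation}\label{eq:e2}
2\ip{B\w^\sharp}{\w^\sharp}\le\int|U'|\,|\w^\sharp|^2\le\frac\kappa4\|\w\|^2+\frac{C_0}{K^2}\big(\|\chi\omega\|^2+\|\w\|^2\big).
\end{equation}

Next, multiply \eqref{eq:omega} by $2\chi^2\omega$ and integrate. There are no boundary terms, and we get
\[
\ddt\|\chi\omega\|^2+2\eps\|\chi\nabla\omega\|^2=\int\big(w_2-\|\w\|_\infty\big)(\chi^2)'\omega^2+\eps\int(\chi^2)''\omega^2+2\int\chi^2V''w_2\,\omega .
\]
The first integral on the right is nonpositive, because $(\chi^2)'\ge0$. For the other two we use $\|\omega\|^2\le2\|\nabla\w\|^2$ and the bound $\|V''\|_\infty\le\|U''\|_\infty$ from Lemma \ref{lem:heat}. This gives
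\begin{equation}\label{eq:e3}
\ddt\|\chi\omega\|^2\le C_0\eps\|\nabla\w\|^2+\kappa\|\chi\omega\|^2+C_0\|\w\|^2 .
\end{equation}

Choose $\mu\le1$ with $C_0\mu\le\min\{2,\kappa/8\}$, and then $K$ with $C_0K^{-2}\le\min\{\kappa\mu,\kappa/8\}$. Add $\mu$ times \eqref{eq:e3} to \eqref{eq:e1}, and use \eqref{eq:e2}. The dissipation absorbs the term $C_0\mu\eps\|\nabla\w\|^2$, and we are left with
\[
\frac{\mathrm dF}{\mathrm dt}\le2\ip{B\Pi\w}{\Pi\w}+2\kappa\mu\|\chi\omega\|^2+\Big(\frac\kappa2+\|V'-U'\|_\infty\Big)\|\w\|^2,
\]
which is \eqref{eq:F}.
\end{proof}

\subsection{Growth of the Lyapunov functional}

With $\mu$ and $K$ now fixed, let $Q$ and $\boldsymbol\varphi$ be given by Proposition \ref{prop:Q}. Until the end of Section \ref{sec:periodic}, $C$ and $c_0$ denote positive constants which do not depend on $\nu$ or on the amplitude $\eta$ of the initial datum.

\begin{prop}\label{prop:growth}
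There is $\delta_0>0$ with the following property. Let $\w$ solve \eqref{eq:w} in $\Omega$ with $\w(0)=\eta\boldsymbol\varphi$, $\eta>0$. Suppose that on $[0,T]$
\begin{equation}\label{eq:small}
\eps\le\delta_0,\qquad\|V-U\|_{W^{1,\infty}}\le\delta_0,\qquad\|\w\|_\infty\le\delta_0,\qquad\ell\le h.
\end{equation}
Then, for all $t\in[0,T]$,
\begin{equation}\label{eq:growth}
\eta^2e^{2\kappa t}+\int_0^te^{2\kappa(t-\tau)}\|\w(\tau)\|^2\dd\tau+\|\w(t)\|^2\le C\|\w(t)\|_\infty^2 .
\end{equation}
\end{prop}

\begin{proof}
The field $\f=Q\w=Q\Pi\w$ lies in a fixed finite-dimensional subspace of $\mathcal V\cap H_K$, so $\|\f\|_{H^2}\le C\|\w\|$. We test \eqref{eq:w} with $\f$. The pressure disappears and there are no boundary terms:
\begin{align*}
\frac12\ddt\ip{Q\w}{\w}=\ip{L\Pi\w}{\f}
&+\int\big[(V-U)\,\w\cdot\partial_x\f-(V-U)'w_2f_1\big]\\
&+\int(\w\cdot\nabla\f)\cdot\w+\eps\int\w\cdot\Delta\f .
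\end{align*}
By \eqref{eq:small}, the three integrals are bounded by $C\delta_0\|\w\|^2$. Applying \eqref{eq:Q1} to $\Pi\w$, we obtain
\[
\ddt\ip{Q\w}{\w}\ge2\kappa\ip{Q\w}{\w}+2\ip{B\Pi\w}{\Pi\w}-\Big(\frac\kappa4+C\delta_0\Big)\|\w\|^2 .
\]
Now subtract \eqref{eq:F}. The terms containing $B$ cancel. If $\delta_0$ is small enough, the functional $G=\ip{Q\w}{\w}-F$ therefore satisfies
\[
\frac{\mathrm dG}{\mathrm dt}\ge2\kappa G+\kappa\|\w\|^2 .
\]
By \eqref{eq:Q2}, $G(0)\ge c_0\eta^2$. Hence
\[
c_0\eta^2e^{2\kappa t}+\kappa\int_0^te^{2\kappa(t-\tau)}\|\w(\tau)\|^2\dd\tau\le G(t)\le\ip{Q\w(t)}{\w(t)}-\|\w(t)\|^2 .
\]
Finally, $\ip{Q\w}{\w}$ is a finite linear combination of squares $\ip{\w}{\f_j}^2$ with $\f_j\in\mathcal V\subset L^1(\Omega)$. It is thus bounded by $C\|\w\|_\infty^2$.
\end{proof}

\subsection{The periodic instability}\label{sec:periodic}

From now on, $\w$ is the solution of \eqref{eq:w} in $\Omega$ with
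\[
\w(0)=\eta\boldsymbol\varphi,\qquad\eta:=\nu^{2N},\qquad\text{and we set}\qquad T_*:=\frac2\kappa\log\frac1\eta=\frac{4N}\kappa|\log\nu| .
\]

\begin{prop}\label{prop:periodic}
For all small $\nu$ there is a time $T\in(0,T_*]$ such that $a:=\|\w(T)\|_\infty$ satisfies
\[
a\ge\begin{cases}c_0&\text{if }\gamma\le1/2;\\ h/T_*&\text{if }\gamma>1/2,\end{cases}
\qquad\text{and}\qquad\|\w(T)\|\le Ca .
\]
\end{prop}

\begin{proof}
As $\nu\to0$, we have $\eps T_*\to0$ and $r\to1$. By Lemma \ref{lem:heat}, the first two conditions in \eqref{eq:small} hold on $[0,T_*]$ for small $\nu$. Let $T_1>0$ be the largest time in $[0,T_*]$ up to which the last two also hold. Then $T_1<T_*$, since otherwise \eqref{eq:growth} would give $\eta^{-2}\le C\delta_0^2$. Consequently,
\[
\|\w(T_1)\|_\infty=\delta_0\qquad\text{or}\qquad\ell(T_1)=h .
\]
By \eqref{eq:growth}, the bound $\|\w(T)\|\le Ca$ holds for any choice of $T\le T_1$. In the first case we take $T=T_1$, and we are done, as $h/T_*\le\delta_0$ for small $\nu$. In the second case, $\|\w(T)\|_\infty\ge h/T_*$ for some $T\in(0,T_1]$, which settles the range $\gamma>1/2$.

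It remains to treat the case $\gamma\le1/2$, $\ell(T_1)=h$. We take $T=T_1$. Now $\alpha\le1/k$, and at the wall $\omega=-\alpha w_1$. The source in \eqref{eq:omega} is bounded by $\|U''\|_\infty\|\w\|_\infty$. The maximum principle thus gives, on $[0,T]$,
\[
\|\omega(t)\|_\infty\le\|\omega(0)\|_\infty+\alpha\delta_0+\|U''\|_\infty\,\ell(t)\le C .
\]
We combine this with the elementary estimate
\begin{equation}\label{eq:BS}
\|\w\|_\infty\le C\big(\rho^{-1}\|\w\|+\rho\|\omega\|_\infty\big),\qquad0<\rho\le1 .
\end{equation}
To prove \eqref{eq:BS}, extend $w_1$ evenly and $w_2$ oddly across the wall, and fix a disc of radius $\rho$. The Biot--Savart field generated by the vorticity in the disc is bounded by $C\rho\|\omega\|_\infty$. Its difference with $\w$ is harmonic in the disc, and is estimated at the centre by the mean value property.

By \eqref{eq:growth}, $\|\w\|\le C\delta_0$ on $[0,T]$. We may therefore take for $\rho$ a small fixed multiple of $\|\w\|^{1/2}$, which gives $\|\w\|_\infty\le C\|\w\|^{1/2}$. H\"older's inequality and \eqref{eq:growth} now yield
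\[
h=\int_0^T\|\w\|_\infty\dd t\le C\Big(\int_0^Te^{2\kappa(T-t)}\|\w\|^2\dd t\Big)^{1/4}\Big(\int_0^Te^{-2\kappa(T-t)/3}\dd t\Big)^{3/4}\le Ca^{1/2}.
\]
Thus $a\ge(h/C)^2$.
\end{proof}

\subsection{Perturbations of finite energy in the half-plane}\label{sec:plane}

For $\D=\R$ we cut off the periodic solution far away. The viscosity is fixed in this step, so no uniform estimate is needed.

\begin{lemma}\label{lem:plane}
Fix $\nu$, a time $T>0$ and a bounded open set $S\subset\R\times\R_+$. There are solutions $\w^n$ of \eqref{eq:w} in $\R\times\R_+$, with smooth compactly supported initial data, such that
\[
\w^n(T)\to\w(T)\quad\text{in }L^2(S),\qquad\|\w^n(0)\|_{W^{j,\infty}}\le C_j\eta\quad\forall j\ge0,
\]
where $C_j$ depends only on $j$ and $\boldsymbol\varphi$.
\end{lemma}

\begin{proof}
Write $\w=\nabla^\perp\psi$ with $\psi=-\int_0^yw_1$, and normalize the pressure to have mean zero on $\T\times(0,1)$. By the inequalities of Hardy and Poincar\'e, the functions $\psi$, $\partial_t\psi$ and $p$, divided by $1+y$, are bounded in $L^2(\Omega)$ for $t\in[0,T]$. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Define
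\[
\Theta_n(x,y):=\zeta\Big(\frac{|x|-n^2}n\Big)\zeta\Big(\frac yn\Big),\qquad\tilde\w^n:=\nabla^\perp(\Theta_n\psi),\qquad\tilde p^n:=\Theta_np .
\]
The field $\tilde\w^n$ is divergence-free. It satisfies the boundary conditions exactly, since $\Theta_n$ does not depend on $y$ near the wall. Let $\mathbf R^n$ be the error left by $(\tilde\w^n,\tilde p^n)$ in the first equation of \eqref{eq:w}.

Divide the half-plane into the cells $(2\pi i,2\pi i+2\pi)\times\R_+$, $i\in\mathbb{Z}$. Every derivative of $\Theta_n$ of positive order is $O((1+y)^{-1})$, uniformly in $n$. Hence, on each cell, $\tilde\w^n$ is bounded in $H^2\subset L^\infty$, and $\partial_t\tilde\w^n$ and $\nabla\tilde p^n$ are bounded in $L^2$, uniformly in $n$, $i$ and $t\le T$. On the cells contained in $\{|x|\le n^2\}$ we have $\Theta_n=\zeta(y/n)$. There, by dominated convergence, these three fields converge in the same norms to $\w$, $\partial_t\w$ and $\nabla p$. So these $O(n^2)$ cells each contribute the same amount $o(1)$ to $\int_0^T\|\mathbf R^n\|_{L^2}^2\dd t$. Only $O(n)$ other cells meet the support of $\Theta_n$, and each contributes $O(1)$. Thus
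\[
\int_0^T\|\mathbf R^n\|_{L^2(\R\times\R_+)}^2\dd t=o(n^2).
\]

Let $\w^n$ solve \eqref{eq:w} with initial datum $\tilde\w^n(0)$. This datum has the stated properties, because the stream function of $\boldsymbol\varphi$ is bounded with all its derivatives and vanishes near the wall. The difference $\mathbf d=\w^n-\tilde\w^n$ vanishes at $t=0$. With norms taken over the half-plane, it obeys
\[
\frac12\ddt\|\mathbf d\|^2+\eps\|\nabla\mathbf d\|^2\le\|V'\|_\infty\|\mathbf d\|^2+\|\tilde\w^n\|_\infty\|\mathbf d\|\,\|\nabla\mathbf d\|+\|\mathbf R^n\|\,\|\mathbf d\| .
\]
Young's inequality and Gronwall's lemma give $\|\mathbf d(T)\|^2=o(n^2)$.

In the rectangle $\{|x|\le n^2,\ y\le n\}$ we have $\tilde\w^n=\w$. For large $n$, this rectangle contains a number of order $n^2$ of disjoint horizontal translates of $S$ by multiples of $2\pi$. On one of them, the $L^2$ norm of $\w^n(T)-\w(T)$ is therefore $o(1)$. We translate $\w^n$ so that this set becomes $S$.
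\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $T$ and $a$ be given by Proposition \ref{prop:periodic}. Let $y_0\ge0$ be a height at which $|\w(T)|$ attains its maximum, and consider the squares
\[
S_j:=(0,2\pi j)\times(y_0,y_0+2\pi j),\qquad1\le j\le m .
\]
If $\D=\T$, we set $\mathbf W=\w$. If $\D=\R$, we set $\mathbf W=\w^n$, where $\w^n$ comes from Lemma \ref{lem:plane} with $S=S_m$ and $n=n(\nu)$ is large. The $L^\infty$ norm is lower semicontinuous under $L^2$ convergence, and $S_j$ spans $j$ periods of $\w$. In both cases we therefore have
\begin{equation}\label{eq:W}
\|\mathbf W(T)\|_{L^\infty(S_1)}\ge\frac a2,\qquad\|\mathbf W(T)\|_{L^2(S_j)}\le C\sqrt j\,a\quad(1\le j\le m),
\end{equation}
with $C$ independent of $\nu$ and $j$. In the original variables, define
\[
\bu^\nu(t,x,y):=\bu_s^\nu(t,x,y)+\mathbf W(mt,mx,my),\qquad T^\nu:=T/m .
\]
This is a solution of \eqref{eq:ns}, and $T^\nu\le T_*/m\le C\sqrt\nu\,|\log\nu|$. The initial perturbation has $W^{N,\infty}$ norm at most $C_Nm^N\nu^{2N}$, which gives \eqref{eq:main0} for small $\nu$. The bound \eqref{eq:main1} follows from \eqref{eq:W} and Proposition \ref{prop:periodic}.

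Finally, let $s>1$. The Sobolev inequality on a square, rescaled to $S_j$, reads
\[
\|\mathbf W(T)\|_{L^\infty(S_j)}\le C_s\Big(j^{-1}\|\mathbf W(T)\|_{L^2(S_j)}+j^{s-1}\|\mathbf W(T)\|_{\dot H^s(S_j)}\Big).
\]
By \eqref{eq:W}, we can fix $j$, depending on $s$ but not on $\nu$, so that the first term on the right is at most $a/4$. For small $\nu$ we have $j\le m$, and thus $\|\mathbf W(T)\|_{\dot H^s(S_j)}\ge c_sa$ for some $c_s>0$. Returning to the original variables turns $S_j$ into a square of side $2\pi j/m$ and multiplies the seminorm by $m^{s-1}$. Since $m\ge k/\sqrt\nu$ and $a$ is at least of order $1/|\log\nu|$, we have $m^{s-1}a\to+\infty$. This proves \eqref{eq:main2}. \qed

\begin{remark}
Outside the case $\gamma\le1/2$ of Proposition \ref{prop:periodic}, the size of $\alpha$ plays no role. The proof of the bound $\delta/|\log\nu|$ thus applies unchanged to the no-slip condition, for profiles satisfying \eqref{eq:hyp}. We do not know whether the logarithm can be removed for $\gamma>1/2$ without a forcing term.
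\end{remark}

\begin{remark}
For $\D=\T$, the initial perturbation is also $O(\nu^N)$ in $H^N$. For $\D=\R$, it is $O(\nu^N)$ in $H^N$ of every unit square, but Lemma \ref{lem:plane} does not bound the size of its support. We therefore claim no smallness in $H^N(\R\times\R_+)$, and none is asserted in Theorem \ref{thm:QR}.
\end{remark}

\end{document}
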